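\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Com}{\operatorname{Comod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aaut}{A_{\mathrm{aut}}}
\newcommand{\gO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ot}{\otimes}
\newcommand{\bl}[1]{\langle #1\rangle}

\begin{document}
\title{Frobenius algebras and the classification of $SO(3)$-deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
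\maketitle

\begin{abstract}
We classify, over an arbitrary field, the cosemisimple Hopf algebras with the fusion rules of $SO(3)$. They are the quantum automorphism groups of the Frobenius algebras $(A,\varphi)$ with $\varphi(1)=1$ whose handle element is an admissible scalar, and $(A,\varphi)$ is a complete invariant. In characteristic zero $A$ need not be semisimple, and this produces a large family missing from the expected list. In the compact case we show that the leading terms of the fusion rules already force the rules of $SU(2)$ or $SO(3)$.
\end{abstract}

\section{Introduction and main results}

Wang \cite{Wa} attached a compact Hopf algebra $\Aaut(A,\varphi)$ to each finite dimensional $C^*$-algebra $A$ with a faithful state $\varphi$. Banica \cite{Ba2,Ba3} found that it has the fusion rules of $SO(3)$ when $\dim A\geq4$ and $\varphi$ is homogeneous. Mrozinski \cite[Theorem 1.1]{Mr} proved that every compact Hopf algebra with these fusion rules arises in this way.

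The question makes sense over any field $\K$. An \emph{$SO(3)$-deformation} is a cosemisimple Hopf algebra whose simple comodules can be listed, without repetition, as $W_0=\K,W_1,W_2,\dots$ with
\begin{equation}\label{FR}
W_n\ot W_1\simeq W_{n-1}\oplus W_n\oplus W_{n+1}\qquad(n\geq1).
\end{equation}
Over $\C$, Mrozinski showed that these are quantum automorphism groups of semisimple algebras with a normalizable measure, except possibly in two cases, called $\mathbf I_{-1}$ and $\mathbf{II}$ \cite[Theorem 5.5]{Mr}. He left open whether this always holds.

Later work has mostly concerned the tensor categories. Building on Morrison, Peters and Snyder \cite{MPS}, Etingof and Ostrik \cite[Appendix]{EO} classified the semisimple rigid categories with the rules \eqref{FR}. Over $\C$ these are the categories of the quantum groups $SO_q(3)$ and one more, which comes from the supergroup $OSp(1|2)$. Tubbenhauer \cite{Tu} described fiber functors on $SO(3)$ web categories by bilinear and trilinear forms. Our first theorem determines all the Hopf algebras.

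A \emph{measured algebra} (or Frobenius algebra) is a finite dimensional algebra $A$, not assumed semisimple, with a linear form $\varphi$ such that $(x,y)\mapsto\varphi(xy)$ is non-degenerate. If $\delta'\ot\delta''$ is the tensor dual to this form (summation understood), the product $\delta'\delta''$ is the \emph{handle element}. For $t\in\K$, we call $(A,\varphi)$ \emph{$t$-homogeneous} if
$$\varphi(1)=1,\qquad \delta'\delta''=t\,1_A.$$
Write $t=q+2+q^{-1}$ with $q$ in an algebraic closure of $\K$. We call $t$ \emph{admissible} if $q$ is not a root of unity, or if $\operatorname{char}\K=0$ and $t\in\{0,4\}$.

\begin{theo}\label{main}
Let $\K$ be any field.
\begin{enumerate}
\item The map $(A,\varphi)\mapsto\Aaut(A,\varphi)$ is a bijection from the isomorphism classes of $t$-homogeneous measured algebras, with $t$ admissible, onto the isomorphism classes of $SO(3)$-deformations.
\item Two $SO(3)$-deformations have $\K$-linearly monoidally equivalent comodule categories if and only if they have the same $t$.
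\item The simple comodules of an arbitrary Hopf algebra $H$ obey \eqref{FR} in the Grothendieck ring if and only if the coradical of $H$ is a Hopf subalgebra of the form given in {\rm 1}.
\end{enumerate}
\end{theo}

Over $\C$, the resulting list of categories is that of \cite{EO}; our proof does not use it. The list of Hopf algebras has two very different parts.

\begin{theo}\label{list}
Let $\K$ be algebraically closed and let $t$ be admissible.
\begin{enumerate}
\item Suppose $t\neq0$, which is automatic in positive characteristic. The $SO(3)$-deformations with parameter $t$ correspond bijectively to the finite multisets of conjugacy classes of invertible matrices $E_1,\dots,E_r$, of any sizes, with $\tr E_\lambda=t$ for all $\lambda$ and $\sum_\lambda\tr E_\lambda^{-1}=1$.
\item In characteristic zero, the isomorphism classes of all nonzero algebras admitting a measure inject into those of the $SO(3)$-deformations with $t=0$.
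\item Up to isomorphism, there are exactly three $SO(3)$-deformations with parameter $t$ and $\dim W_1=3$ if $t\in\{0,4\}$, and exactly one otherwise.
\end{enumerate}
\end{theo}

In particular the question of \cite{Mr} has a negative answer (Remark \ref{neg}). The smallest counterexamples include the quantum automorphism group of the exterior algebra on $x,y$, with $\varphi(1)=\varphi(xy)=1$ and $\varphi(x)=\varphi(y)=0$.

For compact Hopf algebras we strengthen \cite[Theorem 1.1]{Mr} in a second direction: only the leading term of \eqref{FR} needs to be prescribed.

\begin{theo}\label{lead}
Let $H$ be a compact Hopf algebra whose simple comodules are listed, without repetition, as $W_0=\C,W_1,\dots$. Suppose that each $W_n\ot W_1$ is the sum of one copy of $W_{n+1}$ and of copies of $W_0,\dots,W_n$ with arbitrary multiplicities. Then $H$ is either a free orthogonal Hopf algebra $A_o(F)$, or $\Aaut(A,\varphi)$ for a homogeneous measured $C^*$-algebra of dimension at least $4$.
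\end{theo}

We do not know whether Theorem \ref{lead} has an analogue without compactness.

Section 2 collects background. Theorem \ref{lead} is proved in Section 3, with one estimate postponed to the Appendix. Sections 4 and 5 do not depend on Section 3. The first computes the comodules of $\Aaut(A,\varphi)$, and the second proves Theorems \ref{main} and \ref{list}.

\section{Preliminaries}

\subsection{Hopf algebras and their comodules}\label{tannaka}

Comodules are right comodules of finite dimension, and identity morphisms are often written $1$. We use Tannaka duality in the following form \cite{Sch}. Let $\mathcal C$ be an essentially small $\K$-linear semisimple rigid monoidal category with simple unit, whose simple objects have only scalar endomorphisms. Let $F$ be a linear monoidal functor from $\mathcal C$ to vector spaces. Then $\gO=\bigoplus_{X\text{ simple}}F(X)^*\ot F(X)$ is a cosemisimple Hopf algebra, and $F$ lifts to a monoidal equivalence $\mathcal C\simeq\Com(\gO)$. Monoidal lifts of $F$ to $\Com(H)$ correspond to Hopf algebra maps $\gO\to H$. Linear forms on $\gO$ correspond to natural endomorphisms of $F$.

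A Hopf $*$-algebra is \emph{compact} if all its comodules are unitarizable. If $\mathcal C$ is a $C^*$-tensor category and $F$ is a unitary functor to Hilbert spaces, then $\gO$ is compact \cite{Wo}. A compact Hopf algebra has a faithful Haar state, and $S^2$ acts on each unitary corepresentation matrix as conjugation by a positive invertible scalar matrix \cite{NT}.

\subsection{Measured algebras}

Let $(A,\varphi)$ be a measured algebra with product $m$ and unit $\eta$. We have $\varphi(x\delta')\delta''=x=\delta'\varphi(\delta''x)$, and $x\delta'\ot\delta''=\delta'\ot\delta''x$. Denote the latter tensor by $D(x)$. The handle element is central, and
\begin{equation}\label{frob}
\begin{gathered}
(m,\eta)\text{ is an algebra structure},\qquad (D,\varphi)\text{ is a coalgebra structure},\\
(m\ot1)(1\ot D)=Dm=(1\ot m)(D\ot1).
\end{gathered}
\end{equation}
The pair is $t$-homogeneous exactly when
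\begin{equation}\label{hom}
\varphi\eta=1,\qquad mD=t\,\id_A .
\end{equation}
If moreover $t\neq0$, then $t^{-1}\delta'\ot\delta''$ is a separability idempotent, so $A$ is semisimple.

\subsection{The quantum automorphism group}

We write $\Aaut(A,\varphi)$ for the universal Hopf algebra coacting on $A$ in such a way that $m$, $\eta$ and $\varphi$ are colinear. The map $D$ is then colinear as well. This Hopf algebra exists for every measured algebra \cite{GV}. In the cases we need, it is also constructed in the proof of Proposition \ref{rep}.

\section{$SO(3)$-deformations: the compact case}

Let $H$ be as in Theorem \ref{lead}, let $\mathcal C$ be its category of unitary comodules, and put $W=W_1$. The Grothendieck ring is $\Z[x]$ with $x=[W]$, and $[W_n]$ is monic of degree $n$. Conjugation is an automorphism of this ring, so it preserves degrees and each $W_n$ is self-dual. Frobenius reciprocity now gives
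$$W_n\ot W\simeq W\ot W_n\simeq W_{n-1}\oplus b_nW_n\oplus W_{n+1},\qquad W_{-1}=0,\quad b_0=0.$$
Our goal is the following.

\begin{prop}\label{bn}
Either $b_n=0$ for all $n\geq1$, or $b_n=1$ for all $n\geq1$.
\end{prop}

The proof studies $W_n\ot X$ as $n\to\infty$. The limit is a graded fiber functor, and the first correction term is a raising operator. We then show that this operator and its adjoint act irreducibly on the images of the $W_n$ for large $n$. Related asymptotics appear in the boundary theory of \cite{VV,NY} and in \cite{BGN}.

\subsection{A graded fiber functor}

For $X\in\mathcal C$ put $M_n^k(X)=\Hom(W_{n+k},W_n\ot X)$, a Hilbert space with $g^*g=\|g\|^2\,\id$, and put $M_n(X)=\bigoplus_kM_n^k(X)$. The associative product $g\cdot g'=(g\ot1)g'$ defines a unitary
$$\textstyle\bigoplus_kM_n^k(X)\ot M_{n+k}(Y)\longrightarrow M_n(X\ot Y).$$
For $n\geq1$ choose isometries $i_n^\alpha:W_{n+|\alpha|}\to W\ot W_n$ with $\sum_\alpha i_n^\alpha i_n^{\alpha*}=1$. Here $\alpha\in\{+,-,1,\dots,b_n\}$, with $|\pm|=\pm1$ and $|\alpha|=0$ for the other labels. For $g\in M_n^k(X)$ and $n$ large, set
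$$U_n^{\alpha\beta}g=(i_n^{\alpha*}\ot1)(1\ot g)\,i_{n+k}^\beta\ \in M_{n+|\alpha|}^{k+|\beta|-|\alpha|}(X).$$
These maps are natural in $X$, and
\begin{equation}\label{U}
\sum_\alpha\|U_n^{\alpha\beta}g\|^2=\|g\|^2,\qquad
U_n^{\alpha\beta}(g\cdot g')=\sum_\gamma U_n^{\alpha\gamma}g\cdot U_{n+k}^{\gamma\beta}g'.
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{est}
The sequence $b_n$ is eventually equal to a constant $b$. There are $\epsilon_n>0$, with $\sum\epsilon_n^2<\infty$ and $(\epsilon_{n+1}/\epsilon_n)^{\pm1}$ bounded, such that for large $n$ and unit vectors $g\in M_n^k(W)$:
\begin{enumerate}
\item $1-\|U_n^{++}g\|^2\leq\epsilon_n^2$, with equality if $k=-1$;
\item $\|U_n^{--}g\|\to1$, uniformly in $g$.
\end{enumerate}
\end{lemma}

It follows that on $M_n(X)$, for each fixed $X$,
\begin{equation}\label{small}
\|U_n^{\alpha+}\|=O(\epsilon_n)\quad(\alpha\neq+),\qquad \|U_n^{\alpha-}\|\to0\quad(\alpha\neq-).
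\end{equation}
Indeed, this holds for $W$ by the first formula in \eqref{U}. It passes to tensor products by the second formula, and to sums and summands by naturality.

Let $\chi_X$ be the image of $[X]$ under $x\mapsto z+b+z^{-1}$. For large $n$, the dimension of $M_n^k(X)$ is the coefficient of $z^k$ in $\chi_X$. Fix a free ultrafilter on $\N$. For $j\in\Z$, let $F_j(X)$ be the Hilbert space ultraproduct of the spaces $M_{n+j}(X)$. By \eqref{U} and \eqref{small}, the maps $U^{++}$ induce natural graded unitaries $F_j(X)\to F_{j+1}(X)$ which respect products. We use them to identify all $F_j$ with $F=F_0$. The product then makes $F=\bigoplus_kF^k$ a unitary tensor functor to $\Z$-graded Hilbert spaces, and $F(X)$ has character $\chi_X$. We call $k$ the \emph{weight}. The top weight space $F^N(W_N)$ is a line, spanned by a unit vector $v_N$.

\begin{lemma}\label{coh}
For $g\in M_N^k(X)$, let $v_N\ot\hat g$ be the orthogonal projection of $F(g)v_{N+k}$ onto $v_N\ot F(X)$. There are $\rho_N\to0$, depending only on $X$, with
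$$\|F(g)v_{N+k}-v_N\ot\hat g\|\leq\rho_N\|g\|.$$
Hence $g\mapsto\hat g$ is a bijection $M_N^k(X)\to F^k(X)$ for large $N$.
\end{lemma}

\begin{proof}
Represent $v_N$ by isometries $v_{N,n}:W_{n+N}\to W_n\ot W_N$. Then $\hat g$ is represented by
$$(v_{N,n}^*\ot1)(1\ot g)v_{N+k,n}\in M_{n+N}^k(X).$$
Since $W_{n+l}$ occurs once in $W^{\ot n}\ot W_l$, this vector equals $U_{N+n-1}^{++}\cdots U_N^{++}g$ up to a scalar of modulus one. By \eqref{U} and \eqref{small}, $\|\hat g\|^2\geq(1-C\sum_{l\geq N}\epsilon_l^2)\|g\|^2$, with $C$ depending only on $X$. As $\|F(g)v_{N+k}\|=\|g\|$, the estimate follows. For large $N$ the map $g\mapsto\hat g$ is thus an injection between spaces of equal dimension.
\end{proof}

Let $\gO$ be the compact Hopf algebra of $(\mathcal C,F)$. It is a bigraded algebra, $\gO_{l,k}$ being spanned by the matrix coefficients from weight $k$ to weight $l$. We give $\gO_{l,k}$ the weight $l-k$. Let $J$ be the ideal generated by the $\gO_{l,k}$ with $l\neq k$, and let $a\in\gO/J$ be the class of the diagonal coefficient of $v_1$. Unitarity shows that $a$ is invertible. We claim that
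\begin{equation}\label{levi}
\text{modulo $J$, the coaction on $F^k(X)$ is }\ \xi\mapsto\xi\ot a^k .
\end{equation}
Modulo $J$ the coaction preserves weight spaces. The claim holds for $v_N$, which an embedding $W_N\to W^{\ot N}$ sends to a multiple of $v_1^{\ot N}$. It therefore holds for $F(g)v_{N+k}$, for its component $v_N\ot\hat g$, and so for $\hat g$. Lemma \ref{coh} gives \eqref{levi}.

\subsection{A raising operator}

For $s\in\C^*$, let $K_s$ be the character of $\gO$ which acts by $s^k$ in weight $k$.

\begin{lemma}\label{skew}
There are $w\in\{1,2\}$, $s\in\C^*$ with $s^w>0$, and a natural endomorphism $E\neq0$ of $F$, raising weights by $w$, such that $\Delta(E)=E\ot1+K_s\ot E$.
\end{lemma}

\begin{proof}
Taking limits along the ultrafilter, define natural endomorphisms of $F$ by
$$\pi_j^{\alpha\beta}=\lim U_{n+j}^{\alpha\beta},\qquad E_j^\alpha=\lim\epsilon_n^{-1}U_{n+j}^{\alpha+}\quad(\alpha\neq+).$$
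The operator $E_j^\alpha$ raises weights by $1-|\alpha|$. Some $E_j^\alpha$ is nonzero, by the equality in Lemma \ref{est}. Let $w$ be the least value of $1-|\alpha|$ for which this happens, and let $I=\{\alpha:1-|\alpha|=w\}$.

By \eqref{small}, $\pi_j^{\alpha+}=0$ for $\alpha\neq+$ and $\pi_j^{\alpha-}=0$ for $\alpha\neq-$. With the minimality of $w$, formula \eqref{U} therefore gives, for $\alpha,\beta\in I$, $y\in\gO_{l,k}$ and $y'\in\gO$,
$$\pi_j^{\alpha\beta}(yy')=\sum_{\gamma\in I}\pi_j^{\alpha\gamma}(y)\pi_{j+k}^{\gamma\beta}(y'),\qquad
E_j^\alpha(yy')=E_j^\alpha(y)\varepsilon(y')+\sum_{\gamma\in I}\pi_j^{\alpha\gamma}(y)E_{j+k}^\gamma(y').$$
These $\pi_j^{\alpha\beta}$ preserve weights, so by the first formula they vanish on $J$. By the second, these $E_j^\alpha$ vanish on $J\gO^+$, where $\gO^+=\ker\varepsilon$. Thus $\Omega=\gO^+/J\gO^+$ has a nonzero component $\Omega_w$ of weight $w$.

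The algebra $\gO$ is finitely generated, so $\Omega$ is a finitely generated module over $\gO/J$. By \eqref{levi}, $\gO/J$ is generated by $a^{\pm1}$, which has weight zero. Hence $\Omega_w$ is a nonzero finitely generated $\C[a^{\pm1}]$-module. It has a one-dimensional quotient, on which $a$ acts by some $s\in\C^*$. The resulting form $E$ on $\gO^+$, extended by $E(1)=0$, has weight $w$ and satisfies $E(yy')=E(y)\varepsilon(y')+K_s(y)E(y')$.

Finally $S^2(E)=K_s^{-1}EK_s=s^{-w}E$. Conjugation by a positive invertible matrix has only positive eigenvalues, so $s^w>0$.
\end{proof}

Let $\U$ be the algebra generated by $E$, its adjoint $E^*$ and all the $K_{s'}$, $s'\in\C^*$. It is a Hopf $*$-subalgebra of the finite dual of $\gO$. Each $F(X)$ is an orthogonal sum of irreducible $\U$-modules.

\begin{lemma}\label{strings}
An irreducible $\U$-submodule of any $F(X)$ has weights $-l,-l+w,\dots,l$, each occurring once, for some $l\in\N$. It is determined by $l$ up to unitary isomorphism; call it $V_l$. Only finitely many $F(W_n)$ contain $V_0$.
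\end{lemma}

\begin{proof}
Put $Z=EE^*-s^{-w}E^*E$ and $r=|s|$, so that $s^w=r^w$. The cross terms in $\Delta(Z)$ cancel, leaving $\Delta(Z)=Z\ot1+K_{r^2}\ot Z$. So $\left(\begin{smallmatrix}K_{r^2}&Z\\0&\varepsilon\end{smallmatrix}\right)$ is an algebra map on $\gO$. It kills $J$, because $Z$ preserves weights. By \eqref{levi}, $Z$ acts in weight $k$ as the scalar
$$c\,\frac{1-r^{2k}}{1-r^2}\qquad(\text{read as }ck\text{ if }r=1),\qquad c=Z(a).$$
If $c=0$, then $\ker E=\ker E^*$ on every $F(X)$, which is impossible for a nonzero nilpotent operator. So $c\neq0$.

Let $e$ be a lowest weight vector in an irreducible submodule, of weight $k_0$. By induction $E^*E^je=\lambda_jE^{j-1}e$, where $\lambda_j$ depends only on $j$ and $k_0$. Also $\|E^je\|^2=\lambda_j\|E^{j-1}e\|^2$. The nonzero vectors $E^je$ therefore form a basis, and the module is determined by $k_0$. Cyclicity of the trace gives $\tr(K_r^{-1}Z)=0$ on it. The eigenvalue of $c^{-1}K_r^{-1}Z$ in weight $k$ is an odd, strictly increasing function of $k$. Hence the progression of weights is symmetric about $0$.

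The multiplicity of $V_0$ in $F(X)$ is thus $\dim F^0(X)-\dim F^w(X)$. This is at most $\dim F^0(X)-\dim F^2(X)$, the coefficient of $z$ in $(z-z^{-1})\chi_X$. Put $\chi_n=\chi_{W_n}$. For large $n$ we have $\chi_{n+1}=(z+z^{-1})\chi_n-\chi_{n-1}$, whence
$$(z-z^{-1})\chi_n=z^nP(z)-z^{-n}P(z^{-1})$$
for a fixed Laurent polynomial $P$. The coefficient of $z$ vanishes for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bn}]
Let $B=\{y\in\gO:(u\ot\id)\Delta(y)=u(1)y\text{ for all }u\in\U\}$. It is spanned by the matrix coefficients of the $F(W_n)$ with $\U$-invariant covector, so it is finite dimensional by Lemma \ref{strings}. The Haar state $h$ of $\gO$ is faithful, so there is $p\in\gO$ with $h(py)=\varepsilon(y)$ for all $y\in B$. Write $\mathbf u_Y$ for the unitary corepresentation on $F(Y)$. Choose $X$ and $\xi,\zeta\in F(X)$ with $p=(\zeta^*\ot1)\mathbf u_X^*(\xi\ot1)$.

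Let $\psi:F(W_l)\to F(W_n)$ be $\U$-linear of norm one. The entries $y_{ij}$ of $\mathbf u_{W_n}^*(\psi\ot1)\mathbf u_{W_l}$ lie in $B$. Indeed,
$$\Delta(y_{ij})=\sum_{i',j'}y_{i'j'}\ot(\mathbf u_{W_n}^*)_{ii'}(\mathbf u_{W_l})_{j'j},$$
and for $u\in\U$ the matrix $(u(y_{i'j'}))$ is $S(u_{(1)})\psi u_{(2)}=u(1)\psi$.

Now average the map $T:v\mapsto\psi(v)\ot\xi$. The operator
$$(\id\ot h)\big(\mathbf u_{W_n\ot X}^*(T\ot1)\mathbf u_{W_l}\big)$$
is colinear, so it equals $F(g)$ for some $g\in M_n^{l-n}(X)$, and $\|g\|\leq\|\xi\|$. The entries of $(1\ot\zeta^*)F(g)$ are $h(py_{ij})=\varepsilon(y_{ij})$. Therefore $\psi=(1\ot\zeta^*)F(g)$. By Lemma \ref{coh},
\begin{equation}\label{dist}
\operatorname{dist}(\psi(v_l),\C v_n)\leq\rho_n\|\xi\|\,\|\zeta\|,
\end{equation}
where $X,\xi,\zeta$ do not depend on $l,n,\psi$.

Suppose $F(W_n)$ contains $V_l$ with $l<n$. The vector $v_l$ generates a copy of $V_l$ in $F(W_l)$, so we can choose $\psi$ with $\|\psi(v_l)\|=1$. As $\psi(v_l)$ has weight $l$, the left side of \eqref{dist} is $1$. This is impossible for large $n$. Hence $F(W_n)\simeq V_n$ for large $n$.

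Put $\chi'_n=z^{-n}+z^{-n+w}+\dots+z^n$, $b'=2-w$, $b'_0=0$, and $b'_n=b'$ for $n\geq1$. Both $\chi_n$ and $\chi'_n$ are monic of degree $n$ in $y=z+z^{-1}$, and
$$\chi_{n+1}=(y+b-b_n)\chi_n-\chi_{n-1},\qquad\chi'_{n+1}=(y+b'-b'_n)\chi'_n-\chi'_{n-1},$$
with $\chi_{-1}=\chi'_{-1}=0$. The two sequences agree for large $n$. Uniqueness of Euclidean division and descending induction give $b-b_n=b'-b'_n$ for all $n\geq0$. Taking $n=0$ gives $b=b'$, so $b_n=b'_n$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lead}]
By Proposition \ref{bn}, $H$ has the fusion rules of $SU(2)$ or of $SO(3)$. A compact Hopf algebra with the former is $A_o(F)$ for an invertible matrix $F$ with $F\overline F$ a real scalar \cite{Ba1}. The latter case is \cite[Theorem 1.1]{Mr}.
\end{proof}

\section{Representation theory of quantum automorphism groups}

From now on $\K$ is arbitrary. Let $\mathcal N_t$ be the additive, idempotent complete, $\K$-linear monoidal category freely generated by an object $A$ and morphisms $m,\eta,D,\varphi$ subject to \eqref{frob} and \eqref{hom}. The object $A$ is self-dual via $\varphi m$ and $D\eta$. A $t$-homogeneous measured algebra defines a monoidal functor from $\mathcal N_t$ to vector spaces.

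\begin{prop}\label{rep}
Let $(A,\varphi)$ be $t$-homogeneous, with $t$ admissible. Then $\Aaut(A,\varphi)$ is an $SO(3)$-deformation with $W_1=\ker\varphi$, and $\Com(\Aaut(A,\varphi))\simeq^{\ot}\mathcal N_t$.
\end{prop}

We use Wenzl's recursion \cite{We} in its two-colored form (compare \cite{El}). It never divides by $t$, so it also applies at $t=0$. Put $c_i=1$ for odd $i$ and $c_i=t$ for even $i$, and define
$$\nu_0=0,\qquad\nu_1=1,\qquad\nu_{i+1}=c_i\nu_i-\nu_{i-1}.$$
With $[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$, induction gives
$$\nu_{2n}=[n],\qquad\nu_{2n+1}=[n]+[n+1]=q^n+q^{n-1}+\dots+q^{-n}.$$
Consequently \emph{$t$ is admissible if and only if $\nu_i\neq0$ for all $i\geq1$.}

Define $\alpha_{2n+1}=1\ot\eta:A^{\ot n}\to A^{\ot(n+1)}$ and $\alpha_{2n}=1\ot D:A^{\ot n}\to A^{\ot(n+1)}$. In the opposite direction let $\beta_{2n+1}=1\ot\varphi$ and $\beta_{2n}=1\ot m$. Put $e_i=\alpha_i\beta_i$. Endomorphisms are extended to higher tensor powers by adding identities on the right. Relations \eqref{frob} and \eqref{hom} give
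$$e_i^2=c_ie_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(|i-j|\geq2).$$
They also show that $e_j$ commutes with $\alpha_i$ and $\beta_i$ for $j\leq i-2$.

Suppose $\nu_1,\dots,\nu_r$ are nonzero. Define $f_0=f_1=1$ and
$$f_{i+1}=f_i-\frac{\nu_i}{\nu_{i+1}}f_ie_if_i\qquad(1\leq i<r).$$

\begin{lemma}\label{wenzl}
For $1\leq i\leq r$, the morphism $f_i$ is an idempotent, $e_jf_i=f_ie_j=0$ for $j<i$, and
\begin{equation}\label{bfa}
\beta_if_i\alpha_i=\frac{\nu_{i+1}}{\nu_i}f_{i-1}.
\end{equation}
Let $X_i$ be the image of $f_i$ in $A^{\ot\lceil i/2\rceil}$. Whenever the indices lie between $0$ and $r$,
\begin{equation}\label{X}
X_{2n+1}\simeq X_{2n}\oplus X_{2n+2},\qquad X_{2n}\ot A\simeq X_{2n-1}\oplus X_{2n+1}.
\end{equation}
\end{lemma}

\begin{proof}
We show by induction that $e_jf_i=f_ie_j=0$ for $j<i$ and that $e_if_ie_i=(\nu_{i+1}/\nu_i)f_{i-1}e_i$. This is clear for $i=1$. The first property implies $f_jf_i=f_if_j=f_i$ for $j\leq i$, since $f_j-1$ is a polynomial without constant term in $e_1,\dots,e_{j-1}$. Assuming both properties for $i$, we get $e_if_{i+1}=e_if_i-f_{i-1}e_if_i=0$, and symmetrically $f_{i+1}e_i=0$. Moreover
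$$e_{i+1}f_{i+1}e_{i+1}=\Big(c_{i+1}-\frac{\nu_i}{\nu_{i+1}}\Big)f_ie_{i+1}=\frac{\nu_{i+2}}{\nu_{i+1}}f_ie_{i+1}.$$
This completes the induction. Since $\alpha_i$ has a left inverse and $\beta_i$ has a right inverse, \eqref{bfa} follows. For $i<r$, the morphisms $f_i\alpha_i$ and $(\nu_i/\nu_{i+1})\beta_if_i$ have composites $f_{i-1}$ and $f_i-f_{i+1}$. This gives \eqref{X}.
\end{proof}

Define polynomials by $P_0=1$, $P_1=x$ and $xP_n=P_{n-1}+P_n+P_{n+1}$ for $n\geq1$. They satisfy the Clebsch--Gordan rule $P_lP_n=\sum_{j=|l-n|}^{l+n}P_j$. Taking $x=[A]-1$, formula \eqref{X} yields, for indices at most $r$,
\begin{equation}\label{class}
[X_{2n}]=P_n(x),\qquad[X_{2n+1}]=P_n(x)+P_{n+1}(x).
\end{equation}

\begin{proof}[Proof of Proposition \ref{rep}]
All the $f_i$ are defined. Put $W_n=X_{2n}$. Call the maps $1\ot\eta\ot1$ and $1\ot D\ot1$ \emph{creations}, and the maps $1\ot\varphi\ot1$ and $1\ot m\ot1$ \emph{annihilations}. By \eqref{frob} and \eqref{hom}, a creation followed by an annihilation is either a scalar, or an annihilation followed by a creation. So $\Hom(\mathbf1,A^{\ot n})$ is spanned by the finitely many composites of creations. Hence all morphism spaces are finite dimensional. Also $\End(\mathbf 1)=\K$, the identity being nonzero because of the functor to vector spaces.

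Each creation with target $A^{\ot n}$ factors through some $e_j$ with $j<2n$, because $\eta=\eta\varphi\eta$ and $D=Dm(\eta\ot1)$. It is therefore killed by $f_{2n}$, and $\Hom(\mathbf1,W_n)=0$ for $n\geq1$.

On the split Grothendieck ring consider the bilinear form $(X|Y)=\dim\Hom(X,Y)$. Right multiplication by $x$ is self-adjoint, since $A$ is self-dual. By \eqref{class},
$$\dim\Hom(W_l,W_n)=(\mathbf1\,|\,P_l(x)P_n(x))=\sum_{j=|l-n|}^{l+n}(\mathbf1|W_j)=\delta_{ln}.$$
By \eqref{X}, every tensor power of $A$ is a direct sum of objects $W_n$. So $\mathcal N_t$ is semisimple and rigid, its simple objects are the $W_n$, and they satisfy \eqref{FR}.

Apply \S\ref{tannaka} to the functor defined by $(A,\varphi)$. A lift of this functor to $\Com(H)$ is precisely a coaction of $H$ on $(A,\varphi)$. The reconstructed Hopf algebra thus has the universal property of $\Aaut(A,\varphi)$. Finally $W_1$ is the image of $1-\eta\varphi$.
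\end{proof}

\section{$SO(3)$-deformations: the general case}

\subsection{The measured algebra of a deformation}

In this subsection $H$ is any Hopf algebra whose simple comodules $L_0=\K,L_1,\dots$ satisfy \eqref{FR} in the Grothendieck ring. Put $W=L_1$ and $d=\dim W$, so that $[L_n]=P_n([W])$.

\begin{prop}\label{alg}
Up to isomorphism, the comodule $A=\K\oplus W$ has exactly one structure of measured algebra with $m,\eta,\varphi$ colinear and $\varphi(1)=1$. It is $t$-homogeneous for an admissible $t$.
\end{prop}

The idea of making $\K\oplus W$ an algebra comes from \cite{Mr} and \cite[Theorem 3.4]{GS}. Relation \eqref{IH} below is a version of the ``$I=H$'' relation studied in \cite{MPS}.

\begin{lemma}\label{basic}
We have $d\geq3$. Each $L_n$ is self-dual with $\End(L_n)=\K$, and $W\ot W\simeq\K\oplus W\oplus L_2$.
\end{lemma}

\begin{proof}
Since $P_2(1)=P_3(2)=-1$, we have $d\geq3$. The dimensions $P_n(d)$ then increase strictly. So $W^*$ is either isomorphic to $W$ or has only trivial composition factors. In the second case $[W^*\ot W]=d[W]$, contradicting the existence of the evaluation map. Duality induces a ring endomorphism of the Grothendieck ring, so all $L_n$ are self-dual. The dimension of $\End(L_n)\simeq\Hom(\K,L_n\ot L_n^*)$ is at most the coefficient of $P_0$ in $P_n^2$, which is $1$.

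Let $L\subset W\ot W$ be simple. Dualizing gives a surjection $W\ot W\to L$. It is nonzero on $L$, because $L$ occurs only once as a composition factor. Every simple subcomodule therefore splits off, and $W\ot W$ is semisimple.
\end{proof}

Fix a colinear non-degenerate form $\bl{\ ,\ }$ on $W$, with dual tensor $e'\ot e''$. Fix also a nonzero colinear map $W\ot W\to W$, written $u\ot v\mapsto uv$. Both are unique up to scalars.

\begin{lemma}\label{assoc}
There is $a\in\K^*$ such that, for all $u,v,w\in W$,
$$\bl{uv,w}=\bl{u,vw},\qquad u(vw)-(uv)w=a\big(\bl{u,v}w-u\bl{v,w}\big).$$
\end{lemma}

\begin{proof}
The space $\Hom(W^{\ot3},\K)$ is a line, so $\bl{uv,w}=\omega\bl{u,vw}$ with $\omega\neq0$. We have $e'e''=0$, since $W$ has no coinvariants. The maps $u\mapsto ue'\ot e''$ and $u\mapsto e'\ot e''u$ are nonzero and colinear, hence isomorphisms onto the copy of $W$ in $W\ot W$. In particular $(ue')e''=\kappa u$ with $\kappa\neq0$.

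Consider the isomorphism $\Hom(W^{\ot3},W)\to\End(W\ot W)$ sending $g$ to $u\ot v\mapsto g(u,v,e')\ot e''$. It sends $(uv)w$, $\bl{u,v}w$ and $u\bl{v,w}$ to nonzero multiples of the projection onto $W$, the projection onto $\K$ and the identity. These three maps are therefore a basis, and we can write
\begin{equation}\label{IH}
u(vw)=\lambda(uv)w+a\bl{u,v}w+b\,u\bl{v,w}.
\end{equation}
Substituting $e'\ot e''$ for $v\ot w$ gives $\lambda\kappa+a+b\bl{e',e''}=0$. If $a=b=0$, then $\lambda=0$ and $u(vw)$ vanishes identically, which is absurd. So $(a,b)\neq(0,0)$.

Applying \eqref{IH} twice, we obtain
\begin{align*}
\bl{xu,vw}&=\omega\bl{x,u(vw)}=\lambda\bl{x(uv),w}+\omega a\bl{u,v}\bl{x,w}+\omega b\bl{x,u}\bl{v,w}\\
&=\lambda^2\omega\bl{xu,vw}+(\lambda a+\omega b)\bl{x,u}\bl{v,w}+(\lambda b+\omega a)\bl{u,v}\bl{x,w}.
\end{align*}
The three forms in the last line are independent, since they come from the basis above by pairing with $w$. Hence
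\begin{equation}\label{lam}
\lambda^2\omega=1,\qquad\lambda a+\omega b=0,
\end{equation}
and so $a$ and $b$ are both nonzero. It now suffices to prove $\lambda=1$.

Let $Q$ be the quotient of the tensor algebra of $W$ by the ideal generated by the subspace $\K\oplus W\subset W\ot W$. Denote its product by $*$; juxtaposition binds more tightly than $*$. Then
\begin{equation}\label{Q}
e'*e''=ue'*e''=e'*e''u=0,\qquad\dim Q_3\geq d^3-2d(d+1)>0 .
\end{equation}
Expand $x(u(vw))$ by \eqref{IH}, starting first from the outer bracket and then from the inner one. Modulo terms $yw$ and $cw$, with $y\in W$ and $c\in\K$ independent of $w$, the two results are
$$\lambda b\,xu\bl{v,w}+\omega^{-1}b\,x\bl{uv,w}\qquad\text{and}\qquad\lambda b\,x\bl{uv,w}+b\,xu\bl{v,w}.$$
Put $w=e'$ and multiply on the right by $e''$ in $Q$. The neglected terms vanish by \eqref{Q}. Since $\omega^{-1}=\lambda^2$ and $b\neq0$, what remains is
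$$(\lambda-1)(xu*v+\lambda\,x*uv)=0 .$$
Suppose $\lambda\neq1$. This identity and \eqref{Q} give
$$e'*(e''u)v*w=-\lambda\,e'*e''u*vw=0 .$$
On the other hand, \eqref{IH} and \eqref{Q} give
$$0=e'*e''(uv)=\lambda\,e'*(e''u)v+a\,u*v .$$
Thus $a\,u*v*w=0$ for all $u,v,w$, contradicting $Q_3\neq0$. So $\lambda=1$, and \eqref{lam} gives $\omega=1$ and $b=-a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alg}]
After rescaling the summand $\K$, any structure as in the statement has unit $1\in\K$, and $\varphi$ is the projection onto $\K$. The product of $u,v\in W$ has the form $c\bl{u,v}+c'uv$. Non-degeneracy means $c\neq0$. By Lemma \ref{assoc}, associativity means $c=ac'^2$. So $(c,c')=(a,1)$ is a solution, and every other solution is isomorphic to it through multiplication by $c'$ on $W$. The handle element is coinvariant, hence equal to $t1_A$ for some $t\in\K$.

Suppose $t$ is not admissible, and let $r\geq2$ be minimal with $\nu_{r+1}=0$. Apply the functor $\mathcal N_t\to\Com(H)$ to Lemma \ref{wenzl}. We get $\beta_rf_r\alpha_r=0$, while $X_r\neq0$ by \eqref{class}.

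If $r=2n+1$, then $X_{r-1}\simeq L_n$, and we have colinear maps with zero composite
$$X_{r-1}\xrightarrow{\ f_r(1\ot\eta)\ }X_r\xrightarrow{\ 1\ot\varphi\ }X_{r-1}.$$
The nonzero idempotent $f_r=f_rf_{r-1}$ is right $A$-linear in the last tensor factor. So the first map is nonzero, and $X_r$ is a right $A$-submodule. The second map is then nonzero by non-degeneracy of $\varphi m$. Hence $L_n$ occurs at least twice in $X_r$, whose class is $[L_n]+[L_{n+1}]$. This is a contradiction.

If $r=2n$, then $X_{r-2}\simeq L_{n-1}$ and $X_r\simeq L_n$. The maps $f_r\alpha_r\alpha_{r-1}$ and $\beta_{r-1}\beta_r$, namely
$$X_{r-2}\xrightarrow{\ (f_r\ot1)(1\ot D\eta)\ }X_r\ot A\xrightarrow{\ 1\ot\varphi m\ }X_{r-2},$$
have zero composite. Both are nonzero, because $\varphi m$ and $D\eta$ are non-degenerate and $f_r=f_rf_{r-2}\neq0$. Hence $L_{n-1}$ occurs at least twice in $L_n\ot A$, whose class is $[L_{n-1}]+2[L_n]+[L_{n+1}]$. This is again a contradiction.
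\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $H$ as above, Proposition \ref{alg} provides $(A,\varphi)$ and a Hopf algebra map $f:\Aaut(A,\varphi)\to H$. By Proposition \ref{rep}, the source is an $SO(3)$-deformation. Its simple comodule $W_n$ becomes an $H$-comodule of class $P_n([W])$, that is, $L_n$. Both have only scalar endomorphisms, so their coefficient coalgebras have the same dimension, and $f$ maps the first isomorphically onto the second. Summing over $n$, we see that $f$ is an isomorphism onto the coradical of $H$. This proves the direct implication in 3; the converse is immediate from Proposition \ref{rep}.

Taking $H$ cosemisimple gives surjectivity in 1. A based ring automorphism of $\Z[x]$ preserves degrees, so the labelling of the $W_n$ is unique. The uniqueness in Proposition \ref{alg} then gives injectivity.

Deformations with the same $t$ are monoidally equivalent by Proposition \ref{rep}. Conversely, a monoidal equivalence carries the $t$-homogeneous structure on $\K\oplus W_1$ to a $t$-homogeneous structure on $\K\oplus W_1$. By Proposition \ref{alg} the parameters agree.
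\end{proof}

\subsection{The explicit list}

Fix a measure $\psi$ on an algebra $A$, with dual tensor $\delta'\ot\delta''$, and let $\tau(v)=\delta'v\delta''$ be the Higman map. The measures on $A$ are the forms $\psi(v^{-1}\,\cdot\,)$ with $v$ invertible. Such a form has dual tensor $\delta'\ot v\delta''$, so its handle element is $\tau(v)$. This tells us which non-semisimple algebras occur in Theorem \ref{main}.

\begin{prop}
A non-semisimple algebra $A$ with a measure $\psi$ admits a $0$-homogeneous measure if and only if $\ker\tau$ contains an invertible element.
\end{prop}

\begin{proof}
Necessity is clear. Let $R$ be the radical, and let $\sigma$ be the automorphism with $\psi(xy)=\psi(\sigma(y)x)$. The scalar $\psi(\tau(v)y)=\psi(\sigma(v\delta''y)\delta')$ is the trace of $x\mapsto\sigma(vxy)$. This operator is nilpotent for $v\in R$, so $\tau(R)=0$.

Let $v\in\ker\tau$ be invertible. Since $\psi(R)\neq0$, there is $y\in R$ with $\psi(v^{-1}+y)=1$. Then $(v^{-1}+y)^{-1}\in v+R\subset\ker\tau$, so $\psi((v^{-1}+y)\,\cdot\,)$ is $0$-homogeneous.
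\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
By Theorem \ref{main}, each assertion is a statement about measured algebras.

1. Here $A=\bigoplus_\lambda M_{d_\lambda}(\K)$ and $\varphi=\sum_\lambda\tr(E_\lambda^{-1}\,\cdot\,)$. The Higman map of the matrix trace is $v\mapsto\tr(v)1$, so the handle element is $\sum_\lambda\tr(E_\lambda)1_\lambda$. Isomorphisms permute the blocks and conjugate the $E_\lambda$.

2. Let $B\neq0$ admit a measure. The measures form a nonempty Zariski open cone in $B^*$, so there is one, $\psi$, with $\psi(1)=1$. The matrix $E=\frac32\operatorname{diag}(1,1,-2)$ has $\tr E=0$ and $\tr E^{-1}=1$. Handle elements multiply under tensor products, so $(M_3(\K)\ot B,\ \tr(E^{-1}\,\cdot\,)\ot\psi)$ is $0$-homogeneous. The algebra $M_3(B)$ determines $B$: its regular module is $P^{\oplus3}$ with $\End(P)\simeq B$, and $P$ is unique by the Krull--Schmidt theorem.

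3. Here $\dim A=4$. Suppose first $t\neq0$. The algebra $\K^4$ occurs once, at $t=4$. For $M_2(\K)$, the conditions in 1 say that $E$ has characteristic polynomial $X^2-tX+t$. This gives one conjugacy class if $t\neq4$, and two if $t=4$.

Suppose now $t=0$, so that $\operatorname{char}\K=0$. No block of $A$ is commutative, since on a commutative block $\varphi$ takes the handle element to the dimension. The only noncommutative algebra of dimension at most $3$ is the triangular one, which has no measure. So $A$ is connected and noncommutative. It is not $M_2(\K)$, where $\tr E=0$ forces $\tr E^{-1}=0$. Thus $A$ is basic and self-injective, with no simple projective module, and it has one or two simple modules. Let $R$ be its radical.

If there are two simple modules, both indecomposable projectives have length two and their socles differ. By connectedness, $A$ has a basis consisting of orthogonal idempotents $p_1,p_2$ and elements $x\in p_1Ap_2$, $y\in p_2Ap_1$ with $xy=yx=0$. A form $\varphi$ is a measure exactly when $\varphi(x)\varphi(y)\neq0$. The centre is $\K$ and $A$ is not semisimple, so the handle element is always zero. Rescale $x,y$ so that $\varphi(x)=\varphi(y)=1$. Then replace $(p_1,p_2)$ by $(p_1+cx,p_2-cx)$ so that $\varphi(p_2)=0$. This leaves exactly one pair with $\varphi(1)=1$.

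If $A$ is local, noncommutativity and simplicity of the socle force $\dim R/R^2=2$, and $R^2$ is the socle. Choose $s\in R^2$ with $\varphi(s)=1$ and put $V=R\cap\ker\varphi$. Then $A=\K\oplus V\oplus\K s$, with $uv=\beta(u,v)s$ for a non-degenerate form $\beta$ on the plane $V$. Isomorphism classes of such pairs with $\varphi(1)=1$ correspond to congruence classes of $\beta$. The dual tensor is $1\ot s+s\ot1-s\ot s+\beta^{-1}$. If $\beta_+$ denotes the symmetric part of $\beta$, the handle element is
$$\big(2+\tr(\beta^{-1}\beta^{\mathsf T})\big)s=\frac{4\det\beta_+}{\det\beta}\,s.$$
It vanishes exactly when $\beta_+$ has rank $0$ or $1$. This gives the two classes $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\-1&0\end{smallmatrix}\right)$. The first is the exterior algebra of the introduction.
\end{proof}

\begin{rem}\label{neg}
Let $\K=\C$. The cosemisimple Hopf algebras covered by \cite[Theorem 1.2]{Mr} are monoidally equivalent to a quantum $SO(3)$ at a generic parameter \cite[Theorem 5.1]{Mr}, so they have $t\neq0$. By Theorem \ref{main}, no deformation with $t=0$ is even monoidally equivalent to one of them. In the terminology of \cite{Mr}, type $\mathbf{II}$ is empty and type $\mathbf I_{-1}$ is the family $t=0$. The semisimplicity assertion of \cite[Proposition 5.4]{Mr} must exclude this type; its proof divides by $t$.
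\end{rem}

\section*{Appendix: Proof of Lemma \ref{est}}

Let $d_n\geq1$ be the quantum dimension of $W_n$, and let $N_{ij}$ be the multiplicity of $W_j$ in $W_i\ot W$. In the Hilbert space $\Hom(W_c,W\ot W_a\ot W)$, consider the subspace of maps factoring through the $W_l$-isotypic part of $W\ot W_a$, and the subspace of maps factoring through the $W_r$-isotypic part of $W_a\ot W$. Let $\Theta(a;l,r;c)\geq0$ be the trace of the product of the two orthogonal projections. Then
\begin{equation}\label{sum}
\sum_l\Theta(a;l,r;c)=N_{ar}N_{rc},\qquad\sum_r\Theta(a;l,r;c)=N_{al}N_{lc}.
\end{equation}
We also need the reflection symmetry of unitary $6j$-symbols, which is Ocneanu's renormalization rule (see \cite{EK}):
\begin{equation}\label{sym}
\Theta(a;l,r;c)=\frac{d_ld_r}{d_ad_c}\,\Theta(l;a,c;r).
\end{equation}
To check the constant, note that $\Theta(a;l,r;c)$ is the sum of the numbers
$$\big|d_c^{-1}\operatorname{Tr}\big(g'^*(i^*\ot1)(1\ot g)j\big)\big|^2$$
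over orthonormal bases of isometries $i:W_l\to W\ot W_a$, $j:W_c\to W\ot W_r$, $g:W_r\to W_a\ot W$ and $g':W_c\to W_l\ot W$. Here $\operatorname{Tr}$ is the spherical categorical trace. Frobenius reciprocity turns $i^*$ into $(d_l/d_a)^{1/2}$ times an isometry $W_a\to W\ot W_l$. It turns $j^*$ into $(d_c/d_r)^{1/2}$ times an isometry $W_r\to W\ot W_c$. It preserves orthogonality and the value of the closed diagram, and \eqref{sym} follows.

The squared Hilbert--Schmidt norm of the contraction $U_n^{++}$ on $M_n^k(W)$ is
$$\theta_n^k=\Theta(n;n+1,n+k;n+k+1).$$
For $n\geq1$ put $\kappa_n=d_{n+1}d_{n-1}/d_n^2$. By \eqref{sum}, $\Theta(n\mp1;n,n;n\pm1)=1$. With \eqref{sym} this gives
$$\theta_n^1=1,\qquad\theta_n^{-1}=\Theta(n;n-1,n+1;n)=\kappa_n.$$
Now \eqref{sum} yields $\Theta(n;n,n+1;n)\leq1-\kappa_n$. In particular $\kappa_n\leq1$, so $d_{n+1}/d_n$ is non-increasing. Since all $d_n\geq1$, this ratio is at least $1$, and it converges. Using \eqref{sum} and \eqref{sym} once more,
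$$b_{n+1}\geq\theta_n^0=b_n-\Theta(n;n,n;n+1)=b_n-\frac{d_n}{d_{n+1}}\Theta(n;n,n+1;n)\geq b_n-(1-\kappa_n).$$
The integers $b_n$ are therefore non-decreasing. They are bounded by $d_1$, so they are eventually constant.

Put $\Gamma_n=d_n^2-d_{n+1}d_{n-1}$, with $\Gamma_0=1$. The recursion $d_1d_n=d_{n-1}+b_nd_n+d_{n+1}$ gives
$$\Gamma_{n+1}-\Gamma_n=(b_{n+1}-b_n)d_nd_{n+1}.$$
So $\Gamma_n\geq1$, and $\Gamma_n$ is eventually constant. Define $\epsilon_n>0$ by $\epsilon_n^2=1-\kappa_n=\Gamma_n/d_n^2$. The ratio $\epsilon_{n+1}/\epsilon_n$ has a positive limit. Also $\sum\epsilon_n^2<\infty$, because $\prod_{n\geq1}\kappa_n=d_1^{-1}\lim d_{n+1}/d_n>0$.

On $M_n^k(W)$ the positive operator $1-(U_n^{++})^*U_n^{++}$ has trace $\dim M_n^k(W)-\theta_n^k$. This is $0$ for $k=1$ and at most $\epsilon_n^2$ for $k=0$. It equals $\epsilon_n^2$ for $k=-1$, where the space is a line. This proves assertion 1.

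Finally, by \eqref{sym}, the squared Hilbert--Schmidt norm of the contraction $U_n^{--}$ on $M_n^k(W)$ is
$$\Theta(n;n-1,n+k;n+k-1)=\frac{d_{n-1}d_{n+k}}{d_nd_{n+k-1}}\,\theta_{n-1}^k.$$
It tends to the eventual value of $\dim M_n^k(W)$, which proves assertion 2. \qed

\end{document}
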